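# Microextensive Chaos at Finite and Infinite Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic medium is microextensive if its Lyapunov dimension $D$ grows linearly with the system size $L$ even for small increments of $L$. For the Kuramoto-Sivashinsky equation with rigid walls and random initial data, we prove that the mean dimension measured over any fixed time window is microextensive as $L\to\infty$. We then disprove the conjecture of Tajima and Greenside that microextensivity is a general property of homogeneous chaos. Any extensively chaotic medium can be coupled to damped linear fields with constant coefficients so that its infinite-time dimension acquires an oscillation in $L$ that never decays. The added fields respond only locally to the chaos.

---

Large systems driven away from equilibrium often become chaotic in both space and time, and extensivity is one of the few quantitative laws proposed for such states [1]. Ruelle [2] argued that the Lyapunov spectrum of a homogeneous medium should have a density per unit volume. Manneville [3] then found numerically that the Lyapunov dimension $D$ of the Kuramoto-Sivashinsky (KS) equation is linear in the size $L$. Extensivity concerns only the leading order and leaves room for steps or oscillations in $D(L)$. Tajima and Greenside [4] looked for these in the KS equation, for $79\le L\le93$ in increments of $0.5$, and found none. They named this behavior microextensive. Citing a similar finding for the Nikolaevskii model [5], they conjectured that it holds generally in large homogeneous chaotic media.

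The later evidence is also numerical. Edson et al. [6] found a linear law for the KS equation with other boundary conditions and finer increments, up to $L=100$. Oscillating deviations were detected by Fishman and Egolf [7] in the complex Ginzburg-Landau equation and by Karimi and Paul [8] in the Lorenz-96 model. Where the chaos is not interrupted by periodic windows, these deviations shrink as $L$ grows. They are therefore compatible with the asymptotic form of the conjecture,

$$D(L+h)-D(L)\to\delta h\qquad(L\to\infty)\tag{1}$$

for some $\delta$ and every $h>0$. We take Eq. (1) as the definition of microextensivity. Rigorous work has treated leading-order extensivity [9] and bounds on KS solutions [10]. We know of no theorem that establishes or refutes Eq. (1) for a chaotic medium.

Here we obtain one result of each kind. First, we prove Eq. (1), for all increments, for the mean finite-time dimension of the equation and walls of Ref. [4]. Second, we show that for infinite-time exponents the general conjecture is false. Whether the KS equation itself satisfies Eq. (1) when the infinite-time limit is taken first remains open.

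Both proofs use a variational form of the Kaplan-Yorke formula. Given exponents $\lambda_1\ge\lambda_2\ge\cdots\to-\infty$, let $K$ be the largest integer with $S=\sum_{i\le K}\lambda_i\ge0$. Then $D=K+\vartheta$, where $\vartheta=S/|\lambda_{K+1}|$. With $x_+=\max(x,0)$,

$$D=\min_{\beta>0}Q(\beta),\qquad Q(\beta)=\sum_i(1+\beta\lambda_i)_+ .\tag{2}$$

Indeed, $Q\ge K+\beta S+\vartheta(1+\beta\lambda_{K+1})=D$, with equality at $\beta=1/|\lambda_{K+1}|$. The function $Q$ is convex, and it is additive when two spectra are merged.

We begin with the KS equation

$$u_t=-u_{xx}-u_{xxxx}-uu_x\tag{3}$$

on an interval $I$ of length $|I|\ge1$, with $u=u_x=0$ at both ends. Its solutions lie in $C_tL^2\cap L^2_tH^2_0$ by the usual energy method [11]. The initial state is the restriction to $I$ of a stationary random function $u_0$ on the line. We assume that:

- $|u_0|\le U$ for a constant $U$;
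- the restrictions of $u_0$ to sets more than a fixed distance apart are independent;
- for every bounded interval and every $\eta>0$, there is a positive probability that $|u_0|\le\eta$ on that interval.

Independent uniform values in $[-0.1,0.1]$, as used in Ref. [4], qualify when assigned to the cells of a randomly offset mesh.

Fix a transient $t_0\ge0$ and a measuring time $T>0$, and put $t_1=t_0+T$. Let $M_I$ be the propagator in $L^2(I)$ of the linearized equation from $t_0$ to $t_1$. Its singular values $s_i$ define the finite-time exponents $\lambda_i=T^{-1}\ln s_i$. For $I=[0,L]$, Eq. (2) then defines $Q_L$ and $D(L)$. We also consider $\bar D(L)=\min_\beta\mathbb E Q_L(\beta)$, the dimension per run when the exponents of many runs are pooled.

**Theorem 1.** *For every $t_0$ and $T$ there are constants $\delta>0$ and $b$ such that, as $L\to\infty$, $D(L)/L\to\delta$ in probability and*

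$$\mathbb ED(L+h)-\mathbb ED(L)\to\delta h,\qquad \bar D(L)=\delta L+b+o(1).\tag{4}$$

*The first limit is uniform for bounded $h\ge0$.*

The idea is that inserting a wall changes $Q$ by a bounded amount, which converges as the other walls recede. Two-term trace expansions are known for ergodic operators under regularity or decay hypotheses [12]. Here the operator comes from a nonlinear evolution, and the function in Eq. (2) has a corner inside the spectrum. We treat the corner with spectral shift bounds of the kind used in Ref. [13].

*Proof.* Functions and operators are extended by zero outside $I$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mathbb R)$ or the operator norm, and $J,J'$ denote unit intervals. The constants $C,c>0$ may depend on $U,t_0,T$, but not on the intervals or on the realization of $u_0$.

(i) We first bound $u$ locally, using a wide weight as in Ref. [14]. Let $\psi=\operatorname{sech}[(x-x_0)/R]$ with $R\ge1$, so that $|\psi'|,|\psi''|\le\psi/R$. Integration by parts gives $\|\psi v_x\|^2\le2\|\psi v\|\|\psi v_{xx}\|+4\|\psi v\|^2$, and hence

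$$\int\left[v_{xx}(\psi^2v)_{xx}+\psi^2vv_{xx}\right]dx\ge\tfrac12\|\psi v_{xx}\|^2-C\|\psi v\|^2 .\tag{5}$$

Put $\mathcal E(t)=\sup_{x_0}\|\psi u\|^2$. On each $J$, the weight $\psi$ varies by at most a factor $e$. Also $\|u\|_{L^2(J)}\le C\mathcal E^{1/2}$ and $\sup_J|u|\le C(\|u\|_{L^2(J)}+\|u_{xx}\|_{L^2(J)})$. Summing over $J$ gives

$$\Big|\int\psi^2u^2u_x\Big|\le\frac1R\int\psi^2|u|^3\le\frac{C\mathcal E^{1/2}}R\|\psi u\|\big(\|\psi u\|+\|\psi u_{xx}\|\big).$$

The constants so far are absolute. Multiplying Eq. (3) by $\psi^2u$ therefore shows that $\partial_t\|\psi u\|^2\le C_0\|\psi u\|^2$ as long as $\mathcal E\le R^2$, with $C_0$ absolute. During that time $\mathcal E\le2U^2Re^{C_0t}$. With $R=1+4U^2e^{C_0t_1}$, the continuous function $\mathcal E$ cannot reach $R^2$ before $t_1$. Thus $\|u(t)\|_{L^2(J)}\le C$ for all $J$ and $t\le t_1$.

(ii) Next we show that $M_I$ is local. From now on $\psi=\operatorname{sech}(x-x_0)$ or $\psi=1$. Suppose that $v$ satisfies the rigid boundary conditions and

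$$v_t+v_{xxxx}+v_{xx}+(av)_x=f_0+\partial_xf_1,\qquad\sup_{t,J}\|a\|_{L^2(J)}\le C.$$

Since $\|\psi av\|\le C\|\psi v\|_{H^1}$, Eq. (5) and Gronwall's inequality give

$$\sup_t\|\psi v\|^2+\int\|\psi v\|_{H^2}^2dt\le C\|\psi v_{\rm init}\|^2+C\int\big(\|\psi f_0\|^2+\|\psi f_1\|^2\big)dt.\tag{6}$$

Taking $a=u/2$ bounds $u$ in $L^2_tH^2(J)$. Taking $a=u$ gives

$$\|1_JM_I1_{J'}\|\le Ce^{-c\operatorname{dist}(J,J')}.\tag{7}$$

Now let $I$ and $I'$ coincide within a distance $R\ge2$ of $J$, and mark solutions on $I'$ by a tilde. Take $x_0\in J$. Let $\chi$ be a smooth cutoff supported in $|x-x_0|<R$ and equal to one for $|x-x_0|\le R-1$.

The function $\chi d$, where $d=u-\tilde u$, solves the linear problem on $I$ with $a=(u+\tilde u)/2$ and zero initial value. Its sources are sums of derivatives of $\chi$ multiplied by $d$, $d_x$, $d_{xx}$ or $ad$. They are bounded in $L^2_{t,x}$ and supported where $\psi\le Ce^{-R}$. Hence $\|\psi\chi d\|\le Ce^{-R}$.

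The same argument applies to $\chi(v-\tilde v)$, where $v$ and $\tilde v$ are tangent solutions started from the same unit vector of $L^2(\mathbb R)$. There is one more source, $f_1=-\chi d\tilde v$. It satisfies the same weighted bound, because $\int\|\tilde v\|_\infty^2dt\le C$ by Eq. (6). Therefore

$$\|1_J(M_I-M_{I'})\|\le Ce^{-cR}.\tag{8}$$

Properties (7) and (8) pass to adjoints and products, with new constants. To see this, insert a partition $\sum1_{J'}=1$. Use Eq. (7) for the $J'$ farther than $R/2$ from $J$, and Eq. (8) for the others. In particular, both properties hold for every power of $H_I=M_IM_I^*$.

(iii) We need upper and lower bounds on the singular values. Let $P=1+\partial_x^4$ with rigid conditions, and write the tangent equation as $v_t+Pv=Bv$. By (i), $|(Bv,w)|\le C\|v\|_{H^1}\|w\|_{H^1}$. Interpolation between $L^2$ and $H_0^2$ gives $\|v\|_{H^1}\le C\|P^{1/4}v\|$. Hence $\|P^{-1/4}BP^{-1/4}\|\le C$.

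Measure time from $t_0$ and take $\|v(0)\|=1$. For $\alpha=\frac14$ and $\alpha=\frac12$, Duhamel's formula gives

$$\|P^\alpha v(t)\|\le t^{-\alpha}+C\int_0^t(t-s)^{-\alpha-1/4}\|P^{1/4}v(s)\|\,ds .$$

The singular Gronwall inequality [15] yields $\|P^{1/4}v\|\le Ct^{-1/4}$, and then $\|P^{1/2}v(T)\|\le C$. So $M_I$ is uniformly bounded from $L^2$ to $H^2$. The embedding $H^2(J)\subset L^2(J)$ has singular values $O(n^{-2})$, whence

$$s_n(1_JM_I)\le Cn^{-2},\qquad\operatorname{tr}H_I\le C|I|.\tag{9}$$

In particular $D(L)\le Q_L(1)\le CL$.

For the lower bound we use the Dirichlet quotient [16]. The function $w=P^{-1/4}v$ satisfies $w_t+Pw=r$ with $\|r\|\le C\|P^{1/2}w\|$. The quotient $\Lambda=\|P^{1/2}w\|^2/\|w\|^2\ge1$ obeys

$$\dot\Lambda=\frac{2((P-\Lambda)w,r)-2\|(P-\Lambda)w\|^2}{\|w\|^2}\le C\Lambda,\qquad\partial_t\ln\|w\|\ge-C\Lambda .$$

Let $p_n$ be the $n$th eigenvalue of $P$. On the span of the first $n$ eigenfunctions we obtain $\|v(T)\|\ge p_n^{-1/4}e^{-Cp_n}\|v(0)\|$. Testing $P$ on $n$ disjoint bumps gives $p_n\le1+C(n/|I|)^4$, so

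$$\lambda_n\ge-C\left[1+(n/|I|)^4\right].\tag{10}$$

(iv) We now insert a wall. Cut $I=[x_-,x_+]$ at $p$ into two pieces of length at least one. Put $H=H_I$ and $H'=H_{[x_-,p]}+H_{[p,x_+]}$. For a Lipschitz function $f$ with $f(0)=0$, define

$$\Gamma_f=\operatorname{tr}f(H)-\operatorname{tr}f(H').$$

The interval $J_j=[p+j,p+j+1]$ lies on one side of the wall, and the piece on that side coincides with $I$ within a distance $|j|-1$ of $J_j$. By (ii) and Eq. (9),

$$s_n\big(1_{J_j}(H^k-H'^k)\big)\le C_k\min\big(n^{-2},e^{-c_k|j|}\big).\tag{11}$$

The right side is summable over $n$ and $j$. For $k=1$, keep the $m$ largest of the corresponding rank-one terms and take Hermitian parts. This writes $H-H'$ as an operator of rank at most $2m$ plus an operator of trace norm at most $\epsilon_m$. Here $\epsilon_m\to0$, independently of the intervals and of $u_0$.

For self-adjoint trace-class operators, $\operatorname{tr}f(X)-\operatorname{tr}f(X')=\int f'\xi\,ds$, where $\xi$ is the signed difference of their eigenvalue counting functions. The min-max principle gives $|\xi|\le\operatorname{rank}(X-X')$. Lidskii's inequality [17] gives $\int|\xi|\,ds\le\|X-X'\|_{\rm tr}$. Applying these to the two parts of $H-H'$ in turn,

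$$|\Gamma_f|\le2m\|f'\|_{L^1}+\epsilon_m\|f'\|_{L^\infty}\quad\text{for every }m.\tag{12}$$

The norms are taken over a fixed bounded interval containing all the spectra.

We claim that $\Gamma_f$ converges as $x_\pm\to\pm\infty$ with $p$ fixed. For $f(s)=s^k$ we have $\Gamma_f=\sum_j\operatorname{tr}[1_{J_j}(H^k-H'^k)]$. Each term converges by (ii) and Eq. (9), and Eq. (11) dominates the sum. For general $f$, approximate $f'$ in $L^1$ by uniformly bounded polynomials. Equation (12) makes the error in $\Gamma_f$ uniformly small, which proves the claim.

(v) Let $g(\lambda)$ be Lipschitz and vanish for large negative $\lambda$. Then $G_I=\sum_ig(\lambda_i)$ equals $\operatorname{tr}f(H_I)$ for the Lipschitz function $f(s)=g(\ln s/2T)$, set to zero for $s\le0$. Put $\phi(L)=\mathbb EG_{[0,L]}$.

By (iv) and stationarity, $\phi(L+L')-\phi(L)-\phi(L')$ is bounded, and it tends to a limit $-b(g)$ as $L,L'\to\infty$. Since $\phi$ is locally bounded, Fekete's lemma shows that $\nu(g)=\lim\phi(L)/L$ exists. Telescoping now gives

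$$\phi(L)-\nu(g)L=-\sum_{k\ge0}\frac{\phi(2^{k+1}L)-2\phi(2^kL)}{2^{k+1}}\to b(g).\tag{13}$$

Write $q(\beta)$ and $b(\beta)$ for the values of $\nu$ and $b$ at $g=(1+\beta\lambda)_+$. The corresponding $f'$ depends continuously on $\beta$ in $L^1$ and is locally bounded in $L^\infty$. By Eq. (12), $\Gamma_f$ is equicontinuous in $\beta$, and so is the series in Eq. (13). Hence $b$ is continuous and, locally uniformly in $\beta>0$,

$$\mathbb EQ_L(\beta)=q(\beta)L+b(\beta)+o(1).\tag{14}$$

Cutting $[0,L]$ into equal blocks of length about $\ell$ changes $Q_L$ by $O(L/\ell)$. For large $\ell$, the even blocks are mutually independent, and so are the odd ones. Hoeffding's inequality gives, for each fixed $\beta$ and $\eta>0$,

$$\Pr\big(|Q_L(\beta)/L-q(\beta)|>\eta\big)\le Ce^{-cL}.\tag{15}$$

(vi) We show that $q$ has a unique minimum. The key fact is that $\nu(g)>0$ whenever $g\ge0$ and $g$ is positive somewhere in $(-\infty,\frac14)$.

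For $u_0=0$, the exponents are the eigenvalues of $-\partial_x^2-\partial_x^4$. Disjoint wave packets show that their number in any open subinterval of $(-\infty,\frac14)$ diverges with $|I|$. Let $C_g$ bound $|\Gamma_f|$, and choose $\ell\ge1$ so that $G_{[0,\ell]}>2C_g+2$ when $u_0=0$.

By Eqs. (6) and (9), $G_{[0,\ell]}$ is continuous in $u_0$. A block of length $\ell$ therefore has $G>2C_g+1$ with some probability $p_*>0$. Cut a long interval only at the ends of such blocks, and discard the other pieces, which have $G\ge0$. Each retained block contributes at least one after its two cuts are paid for. Hence $\nu(g)\ge p_*/\ell$.

For $\beta_1\ne\beta_2$, apply this to

$$g=(1+\beta_1\lambda)_++(1+\beta_2\lambda)_+-\big(2+(\beta_1+\beta_2)\lambda\big)_+ .$$

It follows that $q$ is strictly convex. The choice $g=\lambda_+$ gives $q(\beta)\ge c\beta$, and Eq. (10) gives $q(\beta)\ge c\beta^{-1/4}$ for small $\beta$. So $q$ has a unique minimizer $\beta_*$, and $\delta=q(\beta_*)>0$.

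(vii) By convexity and Eq. (14), the minimizers of $\mathbb EQ_L$ tend to $\beta_*$. Evaluating Eq. (14) at these minimizers and at $\beta_*$ gives $\bar D=\delta L+b(\beta_*)+o(1)$. Convexity and Eq. (15) give $D/L\to\delta$ in probability.

Finally let $1\le h\le h_0$. The difference $\Delta Q=Q_{L+h}-Q_L$ is the sum of a wall term $\Gamma_f$ and the function $Q$ of the interval $[L,L+h]$. Both are equicontinuous in $\beta$, uniformly in $L$, $h$ and $u_0$.

By Eq. (15), outside an event of probability $O(e^{-cL})$, both $Q_L$ and $Q_{L+h}$ attain their minima within $\eta$ of $\beta_*$. The increment $D(L+h)-D(L)$ lies between the values of $\Delta Q$ at the two minimizers. It therefore equals $\Delta Q(\beta_*)$ up to an error that vanishes with $\eta$. The exceptional event contributes $O(Le^{-cL})$ to the mean, and $\mathbb E\Delta Q(\beta_*)\to\delta h$ by Eq. (14). An increment $h<1$ is the difference of the increments $h+1$ and $1$. ∎

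The theorem covers $u_0=0$, whose exponents are the linear growth rates for every $T$. That state is microextensive although its number of unstable modes is a staircase. The absence of steps in $D(L)$ therefore does not by itself show that $D$ is unrelated to the linear modes.

The proof above relies on the two walls being unable to communicate within the measuring time. Over an infinite time they can communicate, and we now show that this can destroy microextensivity.

Consider any homogeneous dissipative parabolic system on $[0,L]$. For each large $L$, choose an ergodic state with compact support, so that its infinite-time exponents exist [18]. We call these states *extensively chaotic* if

$$\sum_i(\lambda_i)_+\ge c_1L,\qquad\sum_i(1+\lambda_i)_+\le C_1L\tag{16}$$

for some constants $c_1,C_1>0$. Simulations indicate that the KS equation has this property [3,6], and we prove it below for another system.

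Let one component $u$ of the medium drive a vector field $\mathbf y\in\mathbb R^k$ and a scalar field $z$:

$$\begin{aligned}\mathbf y_t&=\nabla^2\mathbf y-2V\nabla\mathbf y-\gamma\mathbf y+u\,\mathbf n_0,\qquad\nabla=\partial_x-\Omega,\\ z_t&=z_{xx}+2Vz_x-\gamma z+u .\end{aligned}\tag{17}$$

Here $\Omega$ is a constant antisymmetric matrix. Both fields are damped. The first drifts to the right while rotating, and the second drifts to the left. The walls convert one into the other:

$$\begin{aligned}\mathbf y&=z\,\mathbf n_0,&z_x&=-Vz&&\text{at }x=0,\\ z&=\mathbf n_1\cdot\mathbf y,&\nabla\mathbf y&=V\mathbf y&&\text{at }x=L.\end{aligned}\tag{18}$$

The vectors $\mathbf n_0,\mathbf n_1$ are fixed, so no coefficient depends on $x$, $t$ or $L$. Define

$$\rho(L)=\mathbf n_1\cdot e^{L\Omega}\mathbf n_0 .$$

Every real trigonometric polynomial, with arbitrary frequencies, has this form. We assume $\inf\rho>0$ and write $D_\rho(L)$ for the dimension of the enlarged medium.

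**Theorem 2.** *For any extensively chaotic medium there are $\gamma,V>0$, depending only on $c_1$ and $C_1$, such that for any two choices $\rho$ and $\tilde\rho$,*

$$D_\rho(L)-D_{\tilde\rho}(L)=A_L\ln\frac{\rho(L)}{\tilde\rho(L)}+O(1/L),\tag{19}$$

*where $A_L$ lies between two positive constants. In particular, at most one of the media with $\rho=1+\theta\cos L$, $|\theta|<1$, is microextensive.*

*Suppose in addition that the function $Q$ of the original medium has an expansion of the form (14), locally uniformly and with $b$ continuous. Then*

$$D_\rho(L)=\delta L+b_0+A\ln\rho(L)+o(1),\tag{20}$$

*with $\delta$, $b_0$ and $A>0$ independent of $\rho$.*

The media with $\rho=1+\theta\cos L$ can be built with $k=3$. They share the same bulk equations and differ in one wall coefficient.

Two known facts underlie the construction. Linear filters can raise the dimension of a chaotic signal [19], and the spectrum of a long convective system is set by round trips between its walls [20]. Here a signal is attenuated exponentially on each round trip and is also multiplied by $\rho(L)$. This factor shifts each exponent by only $O(1/L)$, but the number of exponents involved is proportional to $L$.

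*Proof.* The tangent map of the enlarged medium is block triangular and independent of $(\mathbf y,z)$. Its exponents are those of the two diagonal blocks, for the following standard reason. Rescaling $(\mathbf y,z)$ makes the off-diagonal block arbitrarily small without changing the exponents. The sum of the first $n$ exponents is an infimum of finite-time averages, so it is upper semicontinuous and cannot exceed its uncoupled value. It cannot be smaller either, since the blocks of the uncoupled $n$th exterior power are compressions of the coupled one.

It remains to solve Eqs. (17) and (18) with $u=0$. Substitute

$$\mathbf y=e^{Vx}e^{x\Omega}\mathbf Y(x),\qquad z=e^{V(L-x)}Z(L-x).$$

The pair $\Psi=(\mathbf Y,Z)$ satisfies

$$\Psi_t=\Psi_{xx}-(V^2+\gamma)\Psi,\qquad\Psi_x(L)=0,\qquad\Psi(0)=e^{VL}\mathcal R\Psi(L),$$

where $\mathcal R(\mathbf Y,Z)=(Z\mathbf n_0,\ \mathbf n_1\cdot e^{L\Omega}\mathbf Y)$. The matrix $\mathcal R$ has eigenvalues $\pm\sqrt\rho$, with eigenvectors $(\mathbf n_0,\pm\sqrt\rho)$, and a kernel of dimension $k-1$. The problem thus splits into scalar problems. The kernel gives Dirichlet-Neumann problems, whose exponents lie below $-V^2$.

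For the other two problems, define $\sigma>0$ by $\cosh\sigma L=\sqrt\rho\,e^{VL}$. With $\zeta=L-x$, the eigenfunctions are $\cosh\sigma_n\zeta$, where $\sigma_n=\sigma+i\pi n/L$. The integer $n$ is even for the plus sign and odd for the minus sign. If $\mathcal S$ denotes the reflection $\zeta\mapsto L-\zeta$, then

$$2\cosh\sigma_n\zeta=(1\pm e^{-\sigma L}\mathcal S)\,e^{\sigma\zeta}e^{i\pi n\zeta/L}.$$

Each family is therefore the image of an orthogonal Fourier basis under a bounded invertible operator. The problem is well posed, and its exponents are $\operatorname{Re}\sigma_n^2-V^2-\gamma$. Since $\sigma L=VL+\frac12\ln4\rho+O(e^{-2VL})$, they are

$$\mu_n=-\gamma-\Big(\frac{\pi n}L\Big)^2+\frac{V\ln4\rho(L)}L+O(L^{-2}),\qquad n\in\mathbb Z,\tag{21}$$

with an error independent of $n$. For large $L$ they are all negative, so the added fields are determined by the history of $u$.

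Now choose

$$\beta_1=\frac{C_1+1}{c_1},\qquad\beta_0=\frac1{512\pi^2(C_1+1)^2},\qquad\gamma=\frac1{2\beta_1},\qquad V=\beta_0^{-1/2}.$$

Let $Q_\rho$ be the function (2) of the enlarged medium. Exponents below $-V^2$ do not contribute to it when $\beta\ge\beta_0$.

For large $L$ we have $Q_\rho(1)\le(C_1+1)L$ and $Q_\rho(\beta)\ge\beta c_1L$, so every minimizer is at most $\beta_1$. For $\beta\le\beta_1$, each $n$ with $\beta(\pi n/L)^2\le\frac18$ contributes at least $\frac18$. Hence $Q_\rho(\beta)\ge L/(8\pi\sqrt{8\beta})$, and every minimizer is at least $\beta_0$.

On $[\beta_0,\beta_1]$, the sum of $(1+\beta\mu_n)_+$ is a trapezoidal sum for a function whose derivative has bounded variation. Replacing it by an integral costs $O(1/L)$ and gives

$$Q_\rho(\beta)=Q(\beta)+\frac{4L}{3\pi}\frac{(1-\beta\gamma)^{3/2}}{\beta^{1/2}}+A(\beta)\ln4\rho(L)+O(1/L).\tag{22}$$

Here $Q$ belongs to the original medium, and $A(\beta)=(2V/\pi)\sqrt{\beta(1-\beta\gamma)}$. The difference $D_\rho-D_{\tilde\rho}$ lies between the values of $Q_\rho-Q_{\tilde\rho}$ at the two minimizers. This proves Eq. (19).

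For two different values of $\theta$, the difference (19) alternates in sign along $L=m\pi$ and stays bounded away from zero. Its increments with $h=\pi$ have no limit, so the two media cannot both satisfy Eq. (1).

Under the additional hypothesis, $Q_\rho/L$ converges uniformly on $[\beta_0,\beta_1]$. The limit is independent of $\rho$, and it is strictly convex because the second term of Eq. (22) is. The minimizers converge to its unique minimizer $\beta_*$. Equation (20) follows as in step (vii), with $A=A(\beta_*)$. ∎

Since $A$ does not depend on $\rho$, the deviation $A\ln\rho$ in Eq. (20) can approximate any continuous periodic or quasiperiodic function uniformly. This includes rounded staircases and deviations with no single length scale, two of the possibilities raised in Ref. [4].

The added fields introduce no long-range response. To see this, take $\kappa>0$ small and $L$ large, and set

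$$\omega_0(x)=1+5(|\mathbf n_0|+|\mathbf n_1|)e^{-\kappa x}+3e^{2V(x-L)},$$

$$W_y=\omega_0(x)\cosh\kappa(x-x_0),\qquad W_z=\omega_0(L-x)\cosh\kappa(x-x_0).$$

The function $W_y$ is a positive combination of exponentials whose rates are within $2\kappa$ of $0$ or $2V$. Hence $W_y''-2VW_y'\le\frac\gamma2W_y$. At the walls, $W_y(0)>|\mathbf n_0|W_z(0)$ and $W_y'(L)>VW_y(L)$. The mirror inequalities hold for $W_z$. For fields started from zero, the maximum principle applied to $e^{-x\Omega}\mathbf y$ and $z$ gives

$$|\mathbf y(x_0,t)|+|z(x_0,t)|\le C\sup_{x,\ s\le t}e^{-\kappa|x-x_0|}|u(x,s)|,$$

uniformly in $L$ and $t$. The exponents thus detect a communication between the walls that is exponentially weak in the fields themselves.

To make the disproof unconditional, we need one homogeneous medium for which Eq. (16) can be proved. We use the familiar device of weakly coupled hyperbolic cells [21]. Let $F$ be a smooth vector field on $\mathbb R^d$ that has a hyperbolic attractor with one unstable direction, such as a suspended solenoid [22]. Take $F(v)=-v$ outside a large ball. Consider

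$$X_t=X_{xx}-2iX_x-|X|^2X,\qquad v_t=\varepsilon^{-1}v_{xx}+\varepsilon^{-2}(\operatorname{Im}X)v_x+F(v),\tag{23}$$

with $\operatorname{Im}X=\operatorname{Re}X_x=0$ and $v_x=0$ at both walls.

**Lemma.** *For small fixed $\varepsilon$ and all large $L$, Eq. (23) has a trapping set whose ergodic states all satisfy Eq. (16).*

*Proof.* Put $N=\lfloor L/2\pi\rfloor$, $k_0=2\pi N/L$ and $r^2=2k_0-k_0^2$. Then $X=re^{ik_0x}$ is stationary. For perturbations $(f+ig)e^{ik_0x}$, with $g=0$ at the walls, the linearization has the quadratic form

$$-\int\left[f_x^2+g_x^2+2r^2f^2+4(k_0-1)fg_x\right]dx .$$

This is negative definite for large $L$, since $k_0\to1$. So this state is stable, and we fix $X$ to be it.

The second equation becomes $v_t=\mathcal Lv+F(v)$, where

$$\mathcal L=\varepsilon^{-1}\omega^{-1}\partial_x\omega\,\partial_x,\qquad\omega\propto\exp\left[-\frac{r\cos k_0x}{k_0\varepsilon}\right].$$

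By the maximum principle, a large ball $|v|\le R_0$ is invariant.

Divide $[0,L]$ into the $N$ periods of $\omega$, which peaks at the center of each cell. Let $\chi_j$ be a smooth symmetric unimodal bump supported inside cell $j$ and equal to one on its middle half. Define

$$\langle f\rangle_j=\int\chi_j\omega f,\qquad\|f\|_j^2=\int_{\text{cell }j}\omega|f|^2,\qquad\|f\|^2=\sum_j\|f\|_j^2,$$

and normalize $\omega$ so that $\langle1\rangle_j=1$. Below, $o(1)$ refers to $\varepsilon\to0$, and all bounds are uniform in $L$ and $j$.

Because $\omega$ is exponentially small outside the middle halves, $\|\mathcal L\chi_j\|_j=o(1)$ and $\|1\|_j=1+o(1)$. For any weight $m$ that decreases away from the cell center $x_j$, the Cauchy-Schwarz inequality gives $\int m|f-f(x_j)|^2\le C\int m|f_x|^2$ on the cell. Consequently

$$\langle|f-\langle f\rangle_j|^2\rangle_j\le C\langle|f_x|^2\rangle_j,\qquad\|f\|_j^2\le C\big(|\langle f\rangle_j|^2+\|f_x\|_j^2\big).\tag{24}$$

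On the attractor of $F$, define $\mathcal G_p(\xi)=|\xi^u|^2-|\xi^{cs}|^2$ from the unstable and center-stable components of $\xi$ at $p$. Extend these forms continuously to a neighborhood. Center-stable vectors stay bounded and unstable vectors grow exponentially. Hence there are $\alpha>1$, a time $\tau$, and a compact neighborhood $\mathcal N$ with two properties. The time-$\tau$ map $\varphi$ of $F$ sends $\mathcal N$ into its interior, and

$$\mathcal G_{\varphi(p)}(\varphi'(p)\xi)-\alpha\,\mathcal G_p(\xi)\ge\tfrac14|\xi|^2\qquad(p\in\mathcal N).\tag{25}$$

Let $p_j=\langle v\rangle_j$. Integration by parts gives

$$\partial_t\langle|v|^2\rangle_j+\frac2\varepsilon\langle|v_x|^2\rangle_j=\int\omega|v|^2\mathcal L\chi_j+2\langle v\cdot F(v)\rangle_j\le C .$$

By Eq. (24), $\int_0^\tau\langle|v-p_j|^2\rangle_jdt\le C\varepsilon$. Since $\dot p_j=\langle F(v)\rangle_j+\int\omega v\mathcal L\chi_j$, each $p_j$ follows the flow of $F$ to within $o(1)$ up to time $\tau$. The set where $|v|\le R_0$ and all $p_j\in\mathcal N$ is therefore mapped into itself. This is the trapping set.

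A tangent vector obeys $w_t=\mathcal Lw+F'(v)w$. Take $\|w(0)\|=1$. The energy estimate gives $\|w(t)\|\le C\|w(s)\|$ for $s\le t\le\tau$, and $\int_0^\tau\|w_x\|^2dt\le C\varepsilon$. The averages $\xi_j=\langle w\rangle_j$ satisfy

$$|\dot\xi_j-F'(p_j)\xi_j|\le\left[C\langle|v-p_j|^2\rangle_j^{1/2}+o(1)\right]\|w\|_j .$$

The time integral of the right side is $o(1)\big(\int_0^\tau\|w\|_j^2dt\big)^{1/2}$. Gronwall's inequality and summation over $j$ give

$$\sum_j|\xi_j(\tau)-\varphi'(p_j(0))\xi_j(0)|^2=o(1).$$

They also give $\sum_j|\xi_j(t)|^2\le C\sum_j|\xi_j(0)|^2+o(1)$ for $t\le\tau$. With Eq. (24), this implies

$$\|w(\tau)\|^2\le C\int_0^\tau\|w\|^2dt\le C_2\sum_j|\xi_j(0)|^2+o(1).$$

Set $\Phi=\sum_j\mathcal G_{p_j}(\xi_j)-\eta\|w\|^2$. By Eq. (25),

$$\Phi(\tau)-\alpha\Phi(0)\ge\big(\tfrac14-\eta C_2\big)\sum_j|\xi_j(0)|^2+\alpha\eta-o(1)\ge0,$$

if first $\eta$ and then $\varepsilon$ is chosen small.

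For small $\eta$, $\Phi$ is positive definite on an $N$-dimensional space. It consists of the functions that are constant on each cell and point along the positive eigenvector of $\mathcal G_{p_j}$. Since $\Phi\le C\|w\|^2$, iteration gives $\lambda_N\ge(\ln\alpha)/2\tau$. This is the first bound in Eq. (16).

The linearization of Eq. (23) is triangular. Each diagonal block has a quadratic form at most $C\|\cdot\|^2-c\|\partial_x\cdot\|^2$, and for fixed $\varepsilon$ the weight $\omega$ is bounded above and below. The trace estimate for volumes [11] gives $\sum_{i\le n}\lambda_i\le Cn-cn^3/L^2$, with constants depending on $\varepsilon$. Since $\sum_i(1+\lambda_i)_+=\max_n\big(n+\sum_{i\le n}\lambda_i\big)$, the second bound follows. ∎

Together, Eqs. (17), (18) and (23) give a one-parameter family of autonomous, translation-invariant parabolic systems. All are extensively chaotic, and all but at most one violate Eq. (1).

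To summarize, the scaling observed in Ref. [4] holds for the mean dimension of the KS equation at every finite measuring time, for all increments, in the limit of large $L$. At infinite time, homogeneity and extensive chaos do not imply it, because the exponents register exponentially weak signals passing between the walls. Two questions remain. The first is whether the long-time and large-size limits in Theorem 1 can be exchanged for the KS equation. The second is whether microextensivity holds for generic media, since our counterexamples use a one-way coupling and specially chosen coefficients.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[3] P. Manneville, in *Macroscopic Modelling of Turbulent Flows*, Lecture Notes in Physics **230** (Springer, 1985).

[4] S. Tajima and H. S. Greenside, Phys. Rev. E **66**, 017205 (2002); arXiv:nlin/0106002.

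[5] H.-W. Xi, R. Toral, J. D. Gunton, and M. I. Tribelsky, Phys. Rev. E **62**, R17 (2000).

[6] R. A. Edson, J. E. Bunder, T. W. Mattner, and A. J. Roberts, arXiv:1902.09651.

[7] M. P. Fishman and D. A. Egolf, Phys. Rev. Lett. **96**, 054103 (2006).

[8] A. Karimi and M. R. Paul, Chaos **20**, 043105 (2010).

[9] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **200**, 699 (1999).

[10] M. Goldman, M. Josien, and F. Otto, arXiv:1503.06059; B. Ingimarson, I. Kukavica, and Q. Xu, arXiv:2611.04134.

[11] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997).

[12] W. Kirsch and L. Pastur, Sb. Math. **206**, 93 (2015); A. Dietlein, arXiv:1710.00201.

[13] J. M. Combes, P. D. Hislop, and S. Nakamura, Commun. Math. Phys. **218**, 113 (2001); D. Hundertmark and B. Simon, J. Anal. Math. **87**, 199 (2002).

[14] S. Zelik, Glasgow Math. J. **49**, 525 (2007).

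[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 7.1.

[16] C. Bardos and L. Tartar, Arch. Ration. Mech. Anal. **50**, 10 (1973).

[17] T. Kato, Commun. Math. Phys. **111**, 501 (1987).

[18] D. Ruelle, Ann. Math. **115**, 243 (1982).

[19] R. Badii et al., Phys. Rev. Lett. **60**, 979 (1988).

[20] A. G. Kulikovskii, J. Appl. Math. Mech. **30**, 180 (1966); B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).

[21] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988); A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[22] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995), Ch. 17.
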